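\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{problem}{Problem}
\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\T{\mathbb{T}}
\newcommand\K{\mathcal{K}}
\newcommand\A{\mathsf{A}}
\newcommand\wh{\widehat}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand\one{\mathbf{1}}

\begin{document}
\title[Pointwise extremality of the Fourier transform]{Pointwise extremality of the Fourier transform}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F$ and $G$ be radially non-increasing functions on $\R^d$. We prove that there is a function $f$ with $|f|\le G$ and $|\wh f|\ge cF$ almost everywhere as soon as $F$ and $G$ satisfy the Jodeit--Torchinsky inequality, which is a necessary condition. The same holds on every abelian group with a doubling metric and, for rearrangements, on every locally compact abelian group.

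As a consequence, the theorem of Saucedo and Tikhonov on the extremality of the Fourier transform among operators of joint strong type $(1,\infty;2,2)$ needs no convexity, homogeneity or Fatou property. Its rearrangement-invariant form holds on all locally compact abelian groups. There the best constant is $(0.929\ldots)^d$ up to a factor $O((d+1)^{1/6})$, where $d$ is the dimension of the Euclidean part of the group.
\end{abstract}
\maketitle

\section{Introduction}
\subsection{Motivation}
Let $\Gamma$ be a locally compact abelian (LCA) group with dual $\wh\Gamma$. The Fourier transform belongs to the class $\mathcal T$ of sublinear operators which map $L^1(\Gamma)+L^2(\Gamma)$ to functions on $\wh\Gamma$ and satisfy
\begin{equation}\label{type}
\norm{Tf}_\infty\le\norm f_1,\qquad \norm{Tf}_2\le\norm f_2 .
\end{equation}
Let us write $F\prec G$ if, for all $t>0$,
\begin{equation}\label{JT}
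\Big(\int_0^t (F^*)^2\Big)^{\frac12}\le \K(t,G):=t^{\frac12}\int_0^{1/t}G^*+\Big(\int_{1/t}^\infty (G^*)^2\Big)^{\frac12}.
\end{equation}
The inequality of Jodeit and Torchinsky \cite{JT}, see also \cite{JS}, says that $Tf\prec f$ for every $T\in\mathcal T$. It is the usual source of weighted and rearrangement-invariant Fourier inequalities.

For many pairs of spaces nothing is lost in this way, in the sense that the Fourier transform is bounded only if all operators in $\mathcal T$ are. This was shown for weighted Lebesgue spaces with $p\le q$ in \cite{BH}, for certain weighted Lorentz spaces in \cite{Sin,RS}, and for targets which are interpolation spaces between $L^2$ and $L^\infty$ in \cite{KRS}. The most general result we know of is due to Saucedo and Tikhonov \cite{ST} and concerns $\Gamma=\R^d,\T,\Z$.

To state it, let $g^\circ$ be the symmetric non-increasing rearrangement of $g$, and let $X'$ be the associate of $X$. In \cite{ST}, $X$ is called left-admissible if $X=X''$ and $\norm{h^\circ}_{X'}\le\norm h_{X'}$, and $Y$ is called right-admissible if $\norm{mg}_Y\le\norm m_\infty\norm g_Y$ and $\norm{g^\circ}_Y\le\norm g_Y$. The main theorem of \cite{ST} asserts that, for such $X,Y$ and $0<\beta\le1$, the inequality $\norm{|\wh f|^\beta}_X^{1/\beta}\le\norm f_Y$ on $L^1$ implies
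\begin{equation}\label{STthm}
\norm{|Tf|^\beta}_X^{1/\beta}\le C(d,\beta)\norm f_Y,\qquad T\in\mathcal T,\ f\in L^1+L^2 .
\end{equation}

\subsection{Statement of the problem}
The proof of \eqref{STthm} passes by duality to weighted $L^\beta$ norms and then uses Maurey's factorization. It therefore needs a power of the target functional to be a norm with the Fatou property, and its test functions depend on the weight. Both restrictions would disappear if \eqref{JT} could be reversed for individual functions.

\begin{problem}
Let $F\prec G$. Is there a function $f$ with $f^*\le G^*$ and $(\wh f\,)^*\ge cF^*$? If $F$ and $G$ are radially non-increasing, can one even have $|f|\le G$ and $|\wh f|\ge cF$?
\end{problem}

We make three comments.

1. For $\Gamma=\T$ and $G=1$, a positive answer is given by the theorem of Kahane, Katznelson and de Leeuw \cite{KKdL}, which needs no monotonicity of $F$. See \cite{Naz,ST2,KST} for further developments.

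2. For $\Gamma=\Z$, $G=\one_{[-N,N]}$ and $F=\sqrt N$, one asks for polynomials with bounded coefficients and large minimum modulus \cite{BN}. In this special case far more precise results are available; see \cite{Kah,BBMST} and the recent preprint \cite{OAI}.

3. Monotonicity cannot be dropped from the second question. As in \cite{ST}, lacunary series give a counterexample: take for $G$ the indicator of $\{2,4,\dots,2^N\}\subset\Z$, let $F=N\one_{[0,1/N]}$, and compare $L^4$ norms.

We answer both questions in the affirmative.

\subsection{Notation}
Both groups are written additively. Their Haar measures are denoted by $\mu$ and are normalized so that $\wh f(\xi)=\int f\overline{\xi}\,d\mu$ is an isometry of $L^2$. By $f^*$ we denote the non-increasing rearrangement of $|f|$ on $(0,\infty)$. On $\Z$, the rearrangement $g^\circ$ is taken in the order $0,1,-1,2,\dots$. A \emph{$\delta$-net} of a set is a maximal subset whose points are at mutual distances greater than $\delta$. Unless stated otherwise, the constants in $\lesssim$ and $\approx$ depend only on the number $D$ introduced next.

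\subsection{Main results}
\begin{definition}
A doubling group with constant $D=2^s\ge2$ is an LCA group $\Gamma$ whose topology is given by an invariant metric $|x-y|$ such that the balls $B(r)=\{|x|\le r\}$ are compact and $V(r)=\mu(B(r))$ satisfies $V(2r)\le DV(r)$. On $\wh\Gamma$ we put
\[
|\xi|=\sup_{x\ne0}\frac{|\xi(x)-1|}{|x|}.
\]
A function $G\ge0$ on $\Gamma$ or $\wh\Gamma$ is radially non-increasing if $G(x)\ge G(y)$ whenever $|x|<|y|$.
\end{definition}

For $\R^d$, $\T$ and $\Z$, the quantity $|\xi|$ is an increasing function of the usual distance from $\xi$ to $0$. Our principal result is the following.

\begin{theorem}\label{point}
Let $\Gamma$ be a doubling group. Let $G\in L^1(\Gamma)+L^2(\Gamma)$ and $F:\wh\Gamma\to[0,\infty]$ be measurable and radially non-increasing, with $F\prec G$. Then there is a function $f$ such that
\[
|f|\le G\quad\text{and}\quad|\wh f|\ge c(D)F\qquad\text{almost everywhere},
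\]
where $c(D)>0$ depends only on $D$.
\end{theorem}

Every LCA group has the form $\R^d\times\Gamma_0$, where $\Gamma_0$ has a compact open subgroup \cite[Theorem 24.30]{HR}. Let $p_0\in(1,2)$ be determined by $p_0p_0'=e^2$, where $p_0'$ is the conjugate exponent, and let
\[
\A=\big(p_0^{1/p_0}/(p_0')^{1/p_0'}\big)^{1/2}=p_0^{1/2}e^{-1/p_0'}=0.929\ldots
\]
be the corresponding Babenko--Beckner constant.

\begin{theorem}\label{lca}
There is an absolute constant $c>0$ with the following property. Let $\Gamma=\R^d\times\Gamma_0$ be any LCA group, written as above, and put $c_d=c\,(d+1)^{-1/6}\A^d$. If $G\in L^1(\Gamma)+L^2(\Gamma)$, $F$ is measurable on $\wh\Gamma$, and $F\prec G$, then there is a function $f$ with
\[
f^*\le G^*\quad\text{and}\quad(\wh f\,)^*\ge c_dF^* .
\]
On no such group can $c_d$ be replaced by a number larger than $\A^d$.
\end{theorem}

In particular, a single constant serves all compact and all discrete abelian groups. The extremality theorem now holds with monotonicity as its only assumption.

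\begin{theorem}\label{ext}
Let $\norm\cdot_X$ and $\norm\cdot_Y$ be arbitrary functionals with values in $[0,\infty]$, defined on measurable functions on $\wh\Gamma$ and $\Gamma$ respectively. Assume one of the following:
\begin{enumerate}[label=(\alph*)]
\item $\Gamma$ is any LCA group, and for both functionals $g^*\le h^*$ implies $\norm g\le\norm h$;
\item $\Gamma$ is $\R^d$, $\T$ or $\Z$; $g^\circ\le|h|$ a.e.\ implies $\norm g_X\le\norm h_X$; and $|f|\le g^\circ$ a.e.\ implies $\norm f_Y\le\norm g_Y$.
\end{enumerate}
Let $\mathcal D$ be $L^1$ or $L^1+L^2$. If $\norm{\wh f\,}_X\le\norm f_Y$ for all $f\in\mathcal D$, then
\[
\norm{c_*Tg}_X\le\norm g_Y\qquad\text{for all }g\in\mathcal D,\ T\in\mathcal T .
\]
In case (a), $c_*=c_d$, and the statement is false for $c_*>\A^d$. In case (b), $c_*>0$ depends only on the dimension.
\end{theorem}

\begin{remark}\rm
(i) Case (b) gives \eqref{STthm} with a constant independent of $\beta$. Indeed, for admissible $X$ and $Y$, the functionals $\norm{|\cdot|^\beta}_X^{1/\beta}$ and $\norm\cdot_Y$ satisfy (b), the first one by $X=X''$ and the Hardy--Littlewood inequality. The Fourier inequality extends from $L^1$ to $L^1+L^2$ by Fatou's lemma, applied to the transforms of $f\one_{\{|f|>1/n\}}$ along an a.e.\ convergent subsequence.

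(ii) Theorem \ref{ext} also covers functionals such as $h\mapsto h^*(t)$, or $\int\Phi(|h|)$ with any non-decreasing $\Phi\ge0$. In general no power of these is equivalent to a norm.

(iii) We do not determine the power of $d$ in the best constant of Theorem \ref{lca}, and we have not tried to optimize $c(D)$.
\end{remark}

\subsection{Applications}
Theorem \ref{ext} shows that the Fourier transform is extremal between weighted Lorentz spaces for all exponents and all weights. Theorem \ref{point} yields trigonometric series of large minimum modulus under any decreasing majorant of the coefficients, as well as a Kahane--Katznelson--de Leeuw theorem for Fourier integrals with monotone minorants.

\subsection{Structure of the article}
We construct $\wh f$ as a complex Riesz product, a classical device \cite[Chapter V]{Z}. Its main factors have the form $1+iR$, where $R$ is a sum of real band-limited bumps with signs. Such a factor never decreases the modulus, and the lower bound for $|\wh f|$ will hold for every choice of signs. The signs are therefore free to be used for the upper bound on $|f|$.

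Section \ref{aux} contains the preliminaries. The signs are found in Section \ref{signs}, and Theorem \ref{point} is proved in Section \ref{mainproof}. Theorems \ref{lca} and \ref{ext} are deduced in Section \ref{groups}, and the applications in Section \ref{appl}.

\section{Auxiliary results}\label{aux}
\subsection{The relation $\prec$}
The following facts are standard.

\begin{lemma}\label{K}
Let $G\in L^1+L^2$.
\begin{enumerate}[label=(\roman*)]
\item $TG\prec G$ for every $T\in\mathcal T$.
\item If $|G|\le G_1+G_2$, then $\K(t,G)\le3(t^{1/2}\norm{G_1}_1+\norm{G_2}_2)$.
\item If $F\prec G$, then $\mu\{|F|>y\}<\infty$ for all $y>0$.
\item If $F\prec G$, and $F_1^*(t)\le aF^*(t/a)$ and $G^*(t)\le aG_1^*(t/a)$ for all $t$, then $F_1\prec a^3G_1$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (i), let $G_2$ be the truncation of $G$ at height $G^*(1/t)$ and let $G_1=G-G_2$. Then $t^{1/2}\norm{G_1}_1+\norm{G_2}_2\le\K(t,G)$, and we apply \eqref{type}. For (ii), use $\int_0^{1/t}G^*\le\norm{G_1}_1+t^{-1/2}\norm{G_2}_2$ and $G^*(u)\le2\norm{G_1}_1/u+G_2^*(u/2)$. Since $\norm{G_1}_1$ can be made arbitrarily small, $t^{-1/2}\K(t,G)\to0$ as $t\to\infty$, which gives (iii). Item (iv) is a change of variables.
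\end{proof}

\subsection{The dual of a doubling group}
Until the end of Section \ref{mainproof}, $\Gamma$ is a doubling group. Note that $V(ar)\le Da^sV(r)$ for $a\ge1$. Let $\wh B(\rho)=\{|\xi|\le\rho\}$ and $\wh V(\rho)=\mu(\wh B(\rho))$.

\begin{lemma}\label{dual}
With the metric $|\xi-\eta|$, the group $\wh\Gamma$ is doubling, and
\begin{equation}\label{vol}
\wh V(1/r)\,V(r)\approx1,\qquad r>0 .
\end{equation}
Moreover, for each $r>0$ there is a probability measure on $B(r)$ whose Fourier transform $\kappa_r$ satisfies $0\le\kappa_r\le1$ and
\begin{equation}\label{kappa}
|\kappa_r(\xi)-\kappa_r(\eta)|\le r|\xi-\eta|,\qquad \kappa_r(\xi)\le C(D,N)(1+r|\xi|)^{-N}\quad\text{for all }N .
\end{equation}
\end{lemma}
\begin{proof}
Clearly $|\xi|$ is even and subadditive. Suppose that $|\xi(x)-1|\le1$ on $B(r)$. For $0<|x|\le r$, considering $x,2x,\dots,nx$ with $n=\lfloor r/|x|\rfloor$ gives $|\arg\xi(x)|\le\pi/(3n)$. Hence $|\xi|\le3/r$. It follows that $|\xi|$ is finite and that it defines the topology of uniform convergence on compact sets. The balls $\wh B(\rho)$ are compact by the Arzel\`a--Ascoli theorem.

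Let $w_r$ be the multiple of $(1-|x|/r)_+$ with integral one. Then $w_r\le2D/V(r)$, and
\[
\norm{w_r(\cdot-y)-w_r}_1\le\frac{4D|y|}r,\qquad \norm{w_r(\cdot-y)-w_r}_2^2\le\frac{8D^2|y|^2}{r^2V(r)} .
\]
The first bound gives $|\wh w_r(\xi)|\le4D/(r|\xi|)$. Also, $\wh w_r$ is real and at least $1/2$ on $\wh B(1/(2r))$, so $\wh V(1/(2r))\le8D/V(r)$ by Plancherel's theorem.

For the opposite estimate let $\varepsilon=1/(8D)$. If $|\xi|>64D^2/r$, then $|\wh w_{\varepsilon r}(\xi)|\le1/2$. Thus
\[
\int_{|\xi|>64D^2/r}|\wh w_r|^2\le4\norm{w_r-w_r*w_{\varepsilon r}}_2^2\le\frac1{2V(r)} .
\]
Since $\norm{w_r}_2^2\ge1/V(r)$ and $|\wh w_r|\le1$, we get $\wh V(64D^2/r)\ge1/(2V(r))$. This proves \eqref{vol}, and with it the doubling property.

Finally, put $\kappa_r=\prod_{n\ge2}(\wh w_{2^{-n}r})^2$. The partial products are transforms of probability measures on the compact set $B(r)$, and hence so is $\kappa_r$. This gives the Lipschitz bound in \eqref{kappa}. The decay follows from that of the first $N$ factors.
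\end{proof}

Summing \eqref{vol} over dyadic annuli, we obtain
\begin{equation}\label{int}
\int(1+r|\xi|)^{-s-1}d\mu(\xi)\lesssim\frac1{V(r)},\qquad \sup_\xi\sum_n(1+r|\xi-\xi_n|)^{-s-1}\lesssim1,
\end{equation}
where $\{\xi_n\}$ is any $\frac1{2r}$-net of $\wh\Gamma$. The second bound follows from the first, because the balls $\xi_n+\wh B(\frac1{4r})$ are disjoint.

\subsection{Partial colouring}
We use the following form of the partial colouring method of Beck \cite{Beck} and Spencer \cite{Sp}.

\begin{lemma}[Lovett--Meka {\cite[Theorem 4]{LM}}]\label{LM}
Let $t\in[-1,1]^\nu$. Let $v_1,v_2,\ldots\in\mathbb C^\nu$, and let $\lambda_1,\lambda_2,\ldots\ge0$ be thresholds with $\sum_i e^{-\lambda_i^2/16}\le\nu/32$. Then there is $t'\in[-1,1]^\nu$, with at least $\nu/2$ coordinates equal to $\pm1$, such that $|(t'-t)\cdot v_i|\le\lambda_i\norm{v_i}_2$ for all $i$.
\end{lemma}

In \cite{LM} this is stated for finitely many real vectors, with $\nu/16$ in place of $\nu/32$, and with coordinates arbitrarily close to $\pm1$. The version above follows by taking real and imaginary parts and using the compactness of the cube.

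\section{The choice of signs}\label{signs}
Partial colouring was applied to trigonometric polynomials with coefficients of equal size in \cite{Sp,BBMST}. We need coefficients of very different sizes, as in Salem's theorem on the choice of phases \cite[Chapter V]{Z}. Treating dyadic blocks separately would give the sum of their $\ell^2$ norms, which is too large. We therefore couple the blocks through a barrier potential, in the spirit of \cite{BSS}.

\begin{proposition}\label{sign}
Let $a_1\ge\dots\ge a_N\ge0$ and $R\ge\delta_1\ge\dots\ge\delta_N>0$, and assume that $V(R)\le A_0\,nV(\delta_n)$ for all $n$. Let $u_n:\Gamma\to\mathbb C$ vanish outside $B(R)$ and satisfy
\[
|u_n|\le a_n,\qquad|u_n(x)-u_n(y)|\le a_n|x-y|/\delta_n .
\]
Then there are signs $\sigma_n=\pm1$ with $\norm{\sum\sigma_nu_n}_\infty\le C(D,A_0)(\sum a_n^2)^{1/2}$.
\end{proposition}

\begin{proof}
In this proof, constants may depend on $A_0$.

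\textbf{Step 1. Blocks and rounds.}
For $1\le 2^j\le N$ let $I_j=\{n\le N:2^j\le n<2^{j+1}\}$ and $b_j=2^{j/2}a_{2^j}$. Since $\sum b_j^2\le2\sum a_n^2$, we may normalize $\sum b_j^2=1$ and aim for a bound $\lesssim1$. Put
\[
\rho_j=\min_{i\le j}2^{(i-j)/s}\delta_{\max I_i}.
\]
Then $\rho_j\le2^{(i-j)/s}\rho_i$ for $i\le j$, and $V(R)\lesssim2^jV(\rho_j)$.

We move a point $(t_n)\in[-1,1]^N$, starting from $0$, and call $n$ \emph{free} if $|t_n|<1$. This is done in rounds $m=0,1,\dots$. At the start of round $m$, each $I_j$ will have at most $\max(2^{j-m},64)$ free indices. Let
\[
q=C_0(m+1),\qquad\Theta_m=C_1q^22^{-m/2},
\]
where $C_0$ and $C_1$ are large constants. We will show that round $m$ can be carried out so that $\sum t_nu_n$ changes by at most $\Theta_m$ in the uniform norm. This suffices. Indeed, $\sum\Theta_m\lesssim1$, and after finitely many rounds each block has at most $64$ free indices. Rounding these costs at most $64\sum2^{-j/2}b_j\lesssim1$.

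In round $m$ we treat the blocks in increasing order. Denote by $\Theta_m\Delta_j$ the change in $\sum_{n\in I_j}t_nu_n$, and put $S_j=\sum_{i<j}\Delta_i$ and $\Psi_j=1-|S_j|^2$. With $\varepsilon=\frac12(\sum_{l\ge1}2^{-l/s})^{-1/2}$, we maintain the conditions
\begin{gather}
\Psi_j>0,\qquad\int_{B(R)}\Psi_j^{-q}\le V(R)\prod_{i<j}(1+b_i^2)\le eV(R),\label{pot}\\
|\Delta_i(x)-\Delta_i(y)|\le\varepsilon b_i(|x-y|/\rho_i)^{1/2},\qquad i<j.\label{hol}
\end{gather}
They hold for $j=0$, and positivity of $\Psi_j$ after the last block is the required bound. Assume them for some $j$. By \eqref{hol} and the Cauchy--Schwarz inequality,
\begin{equation}\label{gap}
|\Psi_j(x)-\Psi_j(y)|\le2|S_j(x)-S_j(y)|\le(|x-y|/\rho_j)^{1/2}.
\end{equation}

\textbf{Step 2. The constraints.}
Let $\nu$ be the number of free indices in $I_j$. If $\nu\le\max(2^{j-m-1},64)$, take $\Delta_j=0$. Otherwise $\nu>64$ and $2^{j-m-1}<\nu\le2^{j-m}$. Let $U(x)\in\mathbb C^\nu$ consist of the values $u_n(x)$ for free $n\in I_j$. Then
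\[
\norm{U(x)}_2\le2^{-m/2}b_j,\qquad\norm{U(x)-U(y)}_2\le2^{-m/2}b_j|x-y|/\rho_j .
\]
For $l\ge0$ let $X_l$ be a $2^{-l}\rho_j$-net of $B(2R)$, so that $\#X_l\lesssim2^jD^l$. For $l\ge2$ let $Z_l$ be a $4^{-l}\rho_j$-net of $\{\Psi_j\le2^{-l}\}$. The balls of radius $4^{-l}\rho_j/2$ about the points of $Z_l$ are disjoint. On them $\Psi_j\le2^{1-l}<1$ by \eqref{gap}, so they lie in $B(R)$. Hence \eqref{pot} gives
\[
\#Z_l\lesssim2^jD^{2l}2^{-(l-1)q}.
\]
We apply Lemma \ref{LM} to the free coordinates in $I_j$, with the following vectors and thresholds:
\begin{enumerate}[label=(\alph*)]
\item $U(x)$ for $x\in X_0$, with threshold $q$;
\item $U(x)-U(y)$ for $l\ge0$, $x,y\in X_l\cup X_{l+1}$ and $|x-y|\le3\cdot2^{-l}\rho_j$, with threshold $2^{l/2}q$;
\item $U(x)$ for $x\in\bigcup_{l\ge2}Z_l$, with threshold $0$;
\item $\int_{B(R)}\Psi_j^{-q-1}\overline{S_j}\,U$, with threshold $0$.
\end{enumerate}
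There are $\lesssim2^jD^l$ pairs at level $l$ in (b). So for large $C_0$ the contribution of (a)--(c) to $\sum e^{-\lambda_i^2/16}$ is
\[
\lesssim2^j\sum_{l\ge0}D^le^{-2^lq^2/16}+2^j\sum_{l\ge2}D^{2l}2^{-(l-1)q}\lesssim2^{j-q}.
\]
Enlarging $C_0$, we make it at most $\nu/64$. The contribution of (d) is $1<\nu/64$. Thus the lemma applies. It defines $\Delta_j$ and leaves at most $2^{j-m-1}$ free indices in $I_j$.

\textbf{Step 3. The induction.}
Put $\eta=b_j/(C_1q)$. We have $|\Delta_j|\le\eta$ on $X_0$, and $|\Delta_j(x)-\Delta_j(y)|\le3\eta2^{-l/2}$ for the pairs in (b). For $x\in B(2R)$ choose $x_l\in X_l$ with $|x-x_l|\le2^{-l}\rho_j$. Telescoping gives $|\Delta_j(x)-\Delta_j(x_l)|\lesssim\eta2^{-l/2}$. If $y\in B(2R)$ and $|x-y|\le2^{-l}\rho_j$, then $(x_l,y_l)$ is one of the pairs in (b). Since $\Delta_j$ vanishes outside $B(R)$ and $\rho_j\le R$, we obtain, on all of $\Gamma$,
\[
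|\Delta_j|\lesssim\eta,\qquad|\Delta_j(x)-\Delta_j(y)|\lesssim\eta(|x-y|/\rho_j)^{1/2}.
\]
If $2^{-l-1}<\Psi_j(x)\le2^{-l}$ with $l\ge2$, then by (c) there is a zero of $\Delta_j$ within $4^{-l}\rho_j$ of $x$. Therefore $|\Delta_j|\lesssim\eta\Psi_j$ everywhere. For large $C_1$ we get \eqref{hol} for $i=j$, and also
\[
|\Delta_j|\le\frac{b_j}{12q}\Psi_j .
\]
Now $\Psi_{j+1}=(1-w)\Psi_j$, where $w=(2\operatorname{Re}(\overline{S_j}\Delta_j)+|\Delta_j|^2)/\Psi_j$ satisfies $|w|\le b_j/(4q)$. Hence $\Psi_{j+1}>0$, and by Taylor's formula
\[
(1-w)^{-q}\le1+qw+3q^2w^2\le1+2q\Psi_j^{-1}\operatorname{Re}(\overline{S_j}\Delta_j)+b_j^2 .
\]
Multiply by $\Psi_j^{-q}$ and integrate over $B(R)$. The middle term vanishes by (d), and \eqref{pot} follows for $j+1$.
\end{proof}

\section{Proof of Theorem \ref{point}}\label{mainproof}
Let $\theta=16/17$, and fix $\lambda=\lambda(D)>1$ such that $\omega:=\theta^{1/2}\lambda^s<1$. For $k\in\Z$ put $r_k=\lambda^k$ and $V_k=V(r_k)$, so that $V_{k+l}\le D\lambda^{sl}V_k$ for $l\ge0$.

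\subsection{Riesz products}
For each $k$ fix a $\frac1{2r_k}$-net $\xi_1,\xi_2,\dots$ of $\wh\Gamma$, listed so that $|\xi_n|$ is non-decreasing, and put $\chi_n(\xi)=\kappa_{r_k}(\xi-\xi_n)$. We suppress the dependence on $k$. A \emph{factor of order $k$} is a function
\begin{equation}\label{factor}
Q=(1+t\kappa_{r_k})\prod_{\nu=1}^J(1+iR_\nu),\qquad R_\nu=\sum_{n\in\mathcal N_\nu}t_n\chi_n,
\end{equation}
where $t\in[0,1]$, $t_n\in[-1,1]$, and $\mathcal N_1,\dots,\mathcal N_J$ partition the set of indices. A \emph{product of order $k$} is a positive constant times finitely many factors of distinct orders, all at most $k$. It is important that the constants in the next lemma do not depend on $J$.

\begin{lemma}\label{mod}
Every factor satisfies $1\le|Q|\lesssim1$. There is $L=L(D)$ such that every product $P$ of order $k$ satisfies
\[
|P(\xi)|\le L(1+r_k|\xi-\eta|)^L|P(\eta)| .
\]
\end{lemma}
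\begin{proof}
By \eqref{kappa} and \eqref{int}, $\sum_n\chi_n^{1/2}\lesssim1$. Hence $1\le|Q|\le2\exp(\sum\chi_n)\lesssim1$. Next,
\[
|\chi_n(\xi)-\chi_n(\eta)|\le\min(1,r_k|\xi-\eta|)^{1/2}\big(\chi_n(\xi)^{1/2}+\chi_n(\eta)^{1/2}\big).
\]
The functions $\log|1+iy|$ on $\R$ and $\log(1+y)$ on $[0,\infty)$ are $1$-Lipschitz. Summing over $n$ and then over the orders, we get
\[
\log\frac{|P(\xi)|}{|P(\eta)|}\lesssim\sum_{j\le k}\min(1,r_j|\xi-\eta|)^{1/2}\lesssim1+\log(1+r_k|\xi-\eta|).\qedhere
\]
\end{proof}

\begin{lemma}\label{step}
There is $M=M(D)\ge1$ with the following property. Let $P$ be a product of order $k-1$ which is the Fourier transform of a finite measure on $B(Mr_{k-1})$. Let $\Phi\ge0$ be a non-increasing function of $|\xi|$, and let $h,\gamma\ge0$. Assume that
\begin{gather}
\Phi(\xi)\le(1+r_k|\xi-\eta|)^{s+1}\Phi(\eta),\label{slow}\\
\Phi\le|P|^2,\qquad h\le|P(0)|,\qquad\int\Phi\le\gamma^2V_k,\qquad h\le\gamma V_k .\notag
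\end{gather}
Then there are a factor $Q$ of order $k$ and a function $u$ such that
\begin{gather*}
PQ=P+\wh u,\qquad|u|\lesssim\gamma\one_{B(Mr_k)},\\
|PQ|^2\ge|P|^2+\Phi/16,\qquad|P(0)Q(0)|\ge|P(0)|+h .
\end{gather*}
\end{lemma}
\begin{proof}
Write $r=r_k$.

\textbf{Step 1. The lower bounds.}
Let $\tau=\Phi^{1/2}/|P|\le1$, and let $\tau_n$ be the supremum of $\tau$ on $\xi_n+\wh B(\frac1{2r})$. By \eqref{slow} and Lemma \ref{mod},
\[
\tau_n\lesssim\tau(\xi_n),\qquad\tau_m\lesssim(1+r|\xi_m-\xi_n|)^{L+s+1}\tau_n .
\]
So, for $|\xi-\xi_n|\le\frac1{2r}$, the estimates \eqref{kappa} and \eqref{int} give $\chi_n(\xi)\ge1/2$ and
\[
\sum_{m:\,|\xi_m-\xi_n|>\Lambda/r}\tau_m\chi_m(\xi)\lesssim\tau_n/\Lambda .
\]
Fix $\Lambda=\Lambda(D)$ so that this sum is at most $\tau_n/4$. A ball of radius $\Lambda/r$ contains at most $J=J(D)$ points of the net. By greedy colouring we split the indices into classes $\mathcal N_1,\dots,\mathcal N_J$ such that points of the same class are more than $\Lambda/r$ apart. Put $M=(J+1)\lambda/(\lambda-1)$, so that
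\begin{equation}\label{supp}
Mr_{k-1}+(J+1)r=Mr .
\end{equation}

Define $Q$ by \eqref{factor} with $t=h/|P(0)|$ and $t_n=\sigma_n\tau_n$, where $\sigma_n=\pm1$. Every $\xi$ lies within $\frac1{2r}$ of some $\xi_n$, and if $n\in\mathcal N_\nu$, then $|R_\nu(\xi)|\ge\tau_n/4\ge\tau(\xi)/4$. Thus $|Q|^2\ge1+\tau^2/16$. Also $|Q(0)|\ge1+t$. Both lower bounds therefore hold for all signs.

\textbf{Step 2. The upper bound.}
Let $P^{(0)}=(1+t\kappa_r)P$ and $P^{(\nu)}=(1+iR_\nu)P^{(\nu-1)}$. Then $|P^{(\nu)}|\lesssim|P|$. We show that each of these $J+1$ multiplications adds the transform of a function of size $\lesssim\gamma$, and increases the radius of the support by at most $r$. By \eqref{supp}, this completes the proof. For the first multiplication the claim follows by Fourier inversion, since by Lemma \ref{mod}, \eqref{kappa} and \eqref{int},
\[
\norm{t\kappa_rP}_1\lesssim t|P(0)|/V_k\le\gamma .
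\]

Suppose that $P^{(\nu-1)}$ has been constructed. Put $\psi_n=i\tau_n\chi_nP^{(\nu-1)}$ for $n\in\mathcal N_\nu$, and $\psi_n=0$ otherwise. Then
\[
|\psi_n(\xi)|\lesssim\Phi(\xi_n)^{1/2}(1+r|\xi-\xi_n|)^{-s-2}.
\]
The function $u_n(x)=\int\psi_n(\xi)\xi(x)\,d\mu(\xi)$ has the required support, because $\chi_n$ is the transform of a measure on $B(r)$. Let $\delta_n=(|\xi_n|+1/r)^{-1}$. Since $|\xi(x)-\xi(y)|\le|\xi||x-y|$ and $|\xi|\le(1+r|\xi-\xi_n|)/\delta_n$, estimate \eqref{int} gives
\[
|u_n|\le a_n,\qquad|u_n(x)-u_n(y)|\le a_n\frac{|x-y|}{\delta_n},\qquad a_n:=C(D)\frac{\Phi(\xi_n)^{1/2}}{V_k}.
\]
The sequences $a_n$ and $\delta_n$ are non-increasing. By \eqref{slow}, \eqref{vol} and the disjointness of the balls $\xi_n+\wh B(\frac1{4r})$,
\[
\sum a_n^2\lesssim V_k^{-1}\int\Phi\le\gamma^2 .
\]
If $|\xi_n|>2/r$, then $\wh B(|\xi_n|/2)$ is covered by the balls $\xi_m+\wh B(\frac1{2r})$ with $m<n$. Hence $\wh V(1/\delta_n)\lesssim n\wh V(1/r)$, which is also true if $|\xi_n|\le2/r$. By \eqref{vol}, $V(Mr)\lesssim nV(\delta_n)$.

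Proposition \ref{sign} with $R=Mr$ now gives, for each $N$, signs such that $\norm{\sum_{n\le N}\sigma_nu_n}_\infty\lesssim\gamma$. If the net is infinite, pass to a subsequence of $N$ along which every sign stabilizes and the sums converge weak$^*$ in $L^\infty(B(Mr))$. Since $\sum|\psi_n(\xi)|<\infty$, the limit has Fourier transform $\sum\sigma_n\psi_n=P^{(\nu)}-P^{(\nu-1)}$.
\end{proof}

\subsection{Iteration over all scales}
In the next statement, $\pi_{jk}$ is the amount of $L^2$ mass that the ball $B(Mr_k)$ supplies to the ball $\wh B(1/r_j)$.

\begin{proposition}\label{core}
Let $g_k\ge0$, $k\in\Z$, be such that $\widetilde G=\sum_kg_k\one_{B(Mr_k)}$ belongs to $L^1+L^2$, and put $H_j=\sum_{k\le j}g_kV_k$. Let $\pi_{jk}\ge0$, $j<k$, satisfy $\sum_{j<k}\pi_{jk}\le g_k^2V_k$ for each $k$. Then there is a function $f$ with $|f|\lesssim\widetilde G$ such that, for every $j$,
\[
|\wh f|^2\gtrsim H_j^2+V_j\sum_{k>j}\pi_{jk}\qquad\text{a.e. on }\wh B(1/r_j).
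\]
\end{proposition}
\begin{proof}
One factor can increase $|P|$ only by a bounded ratio, so we first spread the data over the preceding scales. Put
\begin{gather*}
\gamma_k=\sum_{l\ge0}\omega^lg_{k+l},\qquad h_k=\sum_{l\ge0}\theta^lg_{k+l}V_{k+l},\\
\Phi_k(\xi)=\sum_{l\ge0}\theta^l\sum_{j<k+l}\pi_{j,k+l}V_j(1+r_{j-l}|\xi|)^{-s-1}.
\end{gather*}
Each $\Phi_k$ satisfies \eqref{slow}, because $j-l<k$. From \eqref{int} and the bound $V_{k+l}\le D\lambda^{sl}V_k$ we get
\begin{equation}\label{data}
\int\Phi_k\lesssim V_k\sum_{l\ge0}\omega^{2l}g_{k+l}^2\le\gamma_k^2V_k,\qquad\Phi_k(0)^{1/2}+h_k\lesssim\gamma_kV_k .
\end{equation}
Moreover, $\sum_k\gamma_k\one_{B(Mr_k)}\le\widetilde G/(1-\omega)$. As $\widetilde G$ is locally integrable, $\sum_{j\le k}\gamma_jV_j<\infty$. So the sums
\[
W_k=\sum_{j\le k}\Phi_j,\qquad\widetilde H_k=\sum_{j\le k}h_j\ge H_k
\]
are finite, and they tend to $0$ uniformly as $k\to-\infty$. Finally, $\Phi_{k-1}\ge\theta\Phi_k$ and $h_{k-1}\ge\theta h_k$. Since $\sum_{l\ge1}\theta^l=16$, this gives
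\begin{equation}\label{growth}
16\Phi_k\le W_{k-1},\qquad h_k\le\widetilde H_{k-1}.
\end{equation}

Fix $k_0$, and let $P_{k_0}$ be the constant $W_{k_0}(0)^{1/2}+\widetilde H_{k_0}+r_{k_0}$. It is the transform of a point mass at $0$. For $k>k_0$ we construct products $P_k=P_{k-1}Q_k=P_{k-1}+\wh{f_k}$ with
\[
|f_k|\lesssim\gamma_k\one_{B(Mr_k)},\qquad16|P_k|^2\ge W_k,\qquad|P_k(0)|\ge\widetilde H_k .
\]
The last two inequalities hold for $k_0$. If they hold for $k-1$, then \eqref{data} and \eqref{growth} allow us to apply Lemma \ref{step} to $P_{k-1}$, $\Phi_k$, $h_k$ and $\gamma\approx\gamma_k$. This gives $P_k$.

For $k_0\le j\le k$ and $|\xi|\le1/r_j$, Lemma \ref{mod} gives $|P_k(\xi)|\ge|P_j(\xi)|\gtrsim|P_j(0)|\ge H_j$. Keeping only the terms with $l=0$ in $W_k$, we conclude that
\begin{equation}\label{partial}
\Big|P_{k_0}+\sum_{k_0<n\le k}\wh{f_n}(\xi)\Big|^2\gtrsim H_j^2+V_j\sum_{j<n\le k}\pi_{jn},\qquad|\xi|\le1/r_j .
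\end{equation}

Let $k_0\to-\infty$ along a subsequence for which every $f_n$ converges weak$^*$ in $L^\infty(B(Mr_n))$, and call the limits $f_n$ again. We have $P_{k_0}\to0$ and $|\wh{f_n}|\lesssim\gamma_nV_n$. By dominated convergence, $\sum_{n\le k}\wh{f_n}$ satisfies the lower bound in \eqref{partial}. Put $f=\sum_nf_n$, so that $|f|\lesssim\widetilde G$. The function $\sum_{n>k}\gamma_n\one_{B(Mr_n)}$ is bounded and belongs to $L^1+L^2$, hence to $L^2$, and it decreases to $0$ as $k\to\infty$. Therefore $\wh f-\sum_{n\le k}\wh{f_n}\to0$ in $L^2$, and an a.e.\ convergent subsequence gives the result.
\end{proof}

\subsection{End of the proof}
Let $U$ be a superlevel set of a radially non-increasing function on a doubling group, with $0<\mu(U)<\infty$. Then $B(\rho/2)\subset U\subset B(\rho)$ for some $\rho\in(0,\infty)$. Indeed, $\rho=\sup_U|x|$ is finite, because a group of finite measure is compact. If this supremum is $0$, then the group is discrete and any small $\rho$ will do.

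\textbf{Step 1. Decomposition of $G$.}
For each $i\in\Z$ such that $U_i=\{G>2^i\}$ has positive measure, choose $k(i)$ with $B(Mr_{k(i)})\subset U_i$ and $\mu(U_i)\lesssim V_{k(i)}$. Let $g_k=\sum_{k(i)=k}2^i$. Then $\widetilde G\le2G$. The numbers
\[
E_j=\sum_{k>j}g_k^2V_k\le\Big\|\sum_{k>j}g_k\one_{B(Mr_k)}\Big\|_2^2
\]
are finite, as in the preceding proof, and decrease to $0$. For each $j$ we have, almost everywhere,
\[
G\le2\sum_{k(i)\le j}2^i\one_{U_i}+2\Big(\sum_{k(i)>j}4^i\one_{U_i}\Big)^{1/2}.
\]
So Lemma \ref{K}(ii) gives $\K(t,G)^2\lesssim tH_j^2+E_j$ for all $t$ and $j$.

\textbf{Step 2. Distribution of the mass.}
Let $t_i=\mu\{F>2^i\}$, which is finite by Lemma \ref{K}(iii). If $t_i>0$, use \eqref{vol} to choose $j(i)$ with $\{F>2^i\}\subset\wh B(1/r_{j(i)})$ and $t_iV_{j(i)}\gtrsim1$. Since $F\prec G$, there is $C=C(D)$ such that
\[
\sum_{l\ge i}4^lt_l\le\frac43\int_0^{t_i}(F^*)^2\le C\big(t_iH_{j(i)}^2+E_{j(i)}\big).
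\]
Let $I$ be the set of $i$ with $t_i>0$ and $4^i>2CH_{j(i)}^2$. For $i\in I$ the first term on the right is at most half of the left-hand side. Thus the numbers $y_i=(2C)^{-1}\sum_{l\ge i}4^lt_l$ satisfy $y_i\le E_{j(i)}$ for $i\in I$.

For $j<k$ let $\pi_{jk}$ be the Lebesgue measure of
\[
(E_k,E_{k-1}]\cap\bigcup_{i\in I,\ j(i)=j}(y_{i+1},y_i].
\]
The intervals $(y_{i+1},y_i]$ are disjoint, so $\sum_j\pi_{jk}\le E_{k-1}-E_k=g_k^2V_k$. The intervals $(E_k,E_{k-1}]$ with $k>j$ cover $(0,E_j]$, so
\[
V_{j(i)}\sum_{k>j(i)}\pi_{j(i),k}\ge V_{j(i)}(y_i-y_{i+1})\gtrsim4^i,\qquad i\in I .
\]
For the remaining $i$ with $t_i>0$ we have $H_{j(i)}^2\gtrsim4^i$. Hence the function given by Proposition \ref{core} satisfies $|\wh f|\gtrsim2^i$ a.e.\ on $\{F>2^i\}$ for every $i$. Thus $|\wh f|\gtrsim F$ and $|f|\lesssim G$. Dividing $f$ by a constant proves Theorem \ref{point}.\qed

\section{Proofs of Theorems \ref{lca} and \ref{ext}}\label{groups}
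\begin{proof}[Proof of Theorem \ref{lca}]
\textbf{Step 1. Doubling models.}
Let $\Omega$ be a doubling group for which $\mu(\Omega)$ and $\mu(\{0\})$ are the same as for $\Gamma$. The corresponding quantities for the dual groups then agree too, being $1/\mu(\{0\})$ and $1/\mu(\Omega)$. We claim that there is $f$ on $\Omega$ with $f^*\le G^*$ and $(\wh f\,)^*\gtrsim F^*$.

The measures of the balls of radius $2^n$, $n\in\Z$, run from $\mu(\{0\})$ to $\mu(\Omega)$ with bounded successive ratios, and an end value is attained if it is positive and finite. The same is true on $\wh\Omega$. So, ignoring null level sets, we can choose balls $B_i\subset\Omega$ and $\wh B_i\subset\wh\Omega$ centred at $0$ with
\[
\mu(B_i)\le\mu\{|G|>2^i\}\lesssim\mu(B_i),\qquad\mu(\wh B_i)\lesssim\mu\{|F|>2^i\}\le\mu(\wh B_i).
\]
Put $G_1=\sup_i2^i\one_{B_i}$ and $F_1=\sup_i2^{i+1}\one_{\wh B_i}$. Then $G_1^*\le G^*$ and $F_1^*\ge F^*$. By Lemma \ref{K}(iv), $F_1\prec C(D)G_1$, and Theorem \ref{point} proves the claim.

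Suppose now that $\Omega=\Gamma_1/\Gamma_2$, where $\Gamma_1\subset\Gamma$ is an open subgroup, $\Gamma_2\subset\Gamma_1$ is a compact subgroup, and $\Omega$ carries the image of $\mu$. A function $f$ on $\Omega$ lifts to an equimeasurable function on $\Gamma$ which vanishes outside $\Gamma_1$. The transform of the lift vanishes outside the open subgroup $\Gamma_2^\perp$, and there it is the lift of $\wh f$ from $\wh\Omega=\Gamma_2^\perp/\Gamma_1^\perp$. By Plancherel's theorem the image measure on $\wh\Omega$ is correctly normalized. So lifting preserves both $f^*$ and $(\wh f\,)^*$.

\textbf{Step 2. The case $d=0$.}
It is enough to find a subquotient as in Step 1 which is doubling with $D=6$.

Every discrete abelian group has a chain $0=\Lambda_0\subsetneq\Lambda_1\subsetneq\cdots$ of one of the following kinds: a finite chain with finite cyclic quotients which exhausts the group; the chain $0\subset\Z$; or an infinite chain with finite cyclic quotients. Indeed, if there is no element of infinite order, one adjoins one element at a time. Let $K$ be a compact open subgroup of $\Gamma$. Take such a chain in $\Gamma/K$ and lift it to $\Gamma$. Take another in $\wh K$ and pass to annihilators in $K$. Let $\Gamma_1$ be the union and $\Gamma_2$ the intersection of the subgroups so obtained.

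Then $\Omega=\Gamma_1/\Gamma_2$ has the same total measure and the same measure of a point as $\Gamma$. It has an increasing chain of closed subgroups $K_n$ with union $\Omega$ and trivial intersection. The quotients $K_n/K_{n-1}$ are finite cyclic, except that the lowest may be $\T$ and the highest may be $\Z$.

Let $m_n=\mu(K_n)$. Identify $K_n/K_{n-1}$ with the subgroup generated by $m_{n-1}$ in the circle $\R/m_n\Z$. If $m_{n-1}=0$ we take the whole circle, and if $m_n=\infty$ the circle is replaced by $\R$. For $x\in K_n\setminus K_{n-1}$ let $|x|$ be the distance from its image to $0$, so that $m_{n-1}\le|x|\le m_n/2$.

This function is subadditive. Indeed, let $x\in K_n\setminus K_{n-1}$ and $y\in K_n$. If $y\in K_{n-1}$, then $|x+y|=|x|$. If $x+y\in K_{n-1}$, then $|x+y|\le|x|$. Otherwise the triangle inequality on the circle applies.

For $m_{n-1}\le r<m_n$, the ball $B(r)$ is the preimage in $K_n$ of the arc of radius $r$, so $r\le V(r)\le3r$. For $r<\mu(\{0\})$ the ball is $\{0\}$, and for $r\ge\mu(\Omega)$ it is $\Omega$. Hence $V(2r)\le6V(r)$. The balls are compact neighbourhoods of $0$ with trivial intersection, so the metric gives the topology of $\Omega$.

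\textbf{Step 3. The case $d\ge1$.}
Lifting from $(\R^d\times K)/K$ and rescaling, we may assume that $\Gamma=\R^d$ with Lebesgue measure. Step 1 gives $f_1$ on $\R$ with $f_1^*\le G^*$ and $(\wh{f_1})^*\gtrsim F^*$, where the constant is absolute. This settles $d=1$. For $d\ge2$ we take $f=f_1\otimes\one_B$, where $B\subset\R^{d-1}$ has volume one. Then $f^*=f_1^*$ and $(\wh f\,)^*\ge(\wh{f_1})^*\inf_B|\wh{\one_B}|$. It remains to choose $B$ so that, with an absolute constant,
\begin{equation}\label{ball}
\inf_B|\wh{\one_B}|\gtrsim d^{-1/6}\A^d .
\end{equation}
For bounded $d$ the centred unit cube will do.

For large $d$ let $B$ be the centred Euclidean ball of volume one, and let $R$ be its radius. Then $\wh{\one_B}(\xi)=\varphi(2\pi R\norm\xi_2)$, where the normalized Bessel function $\varphi$ satisfies
\[
\varphi''+\frac dz\varphi'+\varphi=0,\qquad\varphi(z)=1-\frac{z^2}{2(d+1)}+\cdots .
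\]
The function $y=-\varphi'/\varphi$ solves $y'=1+y^2-(d/z)y$. For $0<z<d/2$ define $y_0(z)\in(0,1)$ by $z/d=y_0/(1+y_0^2)$. Near $0$ we have $y<y_0$. At a first point of contact we would have $y'=0<y_0'$, which is impossible. So on $(0,d/2)$ the function $\varphi$ is positive and
\[
-\log\varphi(z)\le\int_0^zy_0=d\Big(\frac{y_0(z)^2}{1+y_0(z)^2}-\frac12\log(1+y_0(z)^2)\Big).
\]
At $z=d/e$ we have $y_0=\sqrt{p_0-1}=e/p_0'$, and the right-hand side equals $-d\log\A$. By Stirling's formula, $2\pi R^2=(d+\log d)/e+O(1)$. Between $d/e$ and this point, $y_0=e/p_0'+O(d^{-1}\log d)$. Hence $\varphi\gtrsim d^{-1/p_0'}\A^d$ on $[0,2\pi R^2]$. Since $p_0'=6.19\ldots>6$, this proves \eqref{ball}.

\textbf{Step 4. Sharpness.}
Beckner's inequality \cite{Beckner} states that $\norm{\wh f\,}_{p_0'}\le\A^d\norm f_{p_0}$ on $\R^d$. It extends to $\R^d\times\Gamma_0$ by the Hausdorff--Young inequality on $\Gamma_0$ and Minkowski's integral inequality. Let $E=[0,1]^d\times K$ and $E'=[0,1]^d\times K^\perp$, so that $\mu(E)\mu(E')=1$. The operator $T_0f=(\int_Ef)\one_{E'}$ belongs to $\mathcal T$, and $\norm{T_0\one_E}_{p_0'}=\norm{\one_E}_{p_0}$. The pair $G=\one_E$, $F=T_0G$ shows that the constant cannot exceed $\A^d$.
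\end{proof}

\begin{proof}[Proof of Theorem \ref{ext}]
We have $Tg\prec g$ by Lemma \ref{K}. In case (a) apply Theorem \ref{lca} to $F=Tg$ and $G=g$. In case (b) apply Theorem \ref{point} to $F=(Tg)^\circ$ and $G=g^\circ$. The resulting $f$ belongs to $\mathcal D$, and
\[
\norm{c_*Tg}_X\le\norm{\wh f\,}_X\le\norm f_Y\le\norm g_Y .
\]
For the sharpness take $\norm\cdot_X=\norm\cdot_{p_0'}$, $\norm\cdot_Y=\A^d\norm\cdot_{p_0}$, $T=T_0$ and $g=\one_E$.
\end{proof}

\section{Applications: Lorentz spaces and prescribed majorants}\label{appl}
\subsection{Weighted Lorentz spaces}
Let $f^{**}(t)=\frac1t\int_0^tf^*$. Theorem \ref{ext}(a) immediately gives the following.

\begin{corollary}
Let $\Gamma$ be an LCA group, let $0<p,q\le\infty$, and let $u,v\ge0$ be arbitrary weights on $(0,\infty)$. The best constants in
\[
\norm{u(\wh f\,)^*}_q\le C_1\norm{vf^*}_p,\qquad\sup_{T\in\mathcal T}\norm{u(Tf)^*}_q\le C_2\norm{vf^*}_p,\qquad f\in L^1+L^2,
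\]
satisfy $c_dC_2\le C_1\le C_2$. The same holds with $^{**}$ in place of $^*$ on either side or on both.
\end{corollary}

With $f^{**}$ on the right and $p\le q=2$, the equivalence of the two inequalities is due to Sinnamon \cite{Sin} for integrals and to Rastegari and Sinnamon \cite{RS} for coefficients. The cases treated in \cite{ST} are those in which $u$ is non-increasing or $^{**}$ stands on the left.

\subsection{Functions with prescribed majorants}
\begin{corollary}
\begin{enumerate}[label=(\roman*)]
\item If $a_0\ge a_1\ge\dots\ge0$ is square summable, then there are coefficients with $|z_n|\le a_{|n|}$ such that
\[
\Big|\sum_{n\in\Z}z_ne^{2\pi inx}\Big|\ge c\Big(\sum a_n^2\Big)^{1/2}\quad\text{a.e.},
\]
where $c>0$ is absolute.
\item If $F$ is radially non-increasing on $\R^d$, with $\norm F_\infty\le1$ and $\norm F_2\le1$, then there is $f$ supported in the centred ball of volume one with $|f|\le1$ and $|\wh f|\ge c(d)F$ a.e.
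\item Let $b_0\ge b_1\ge\dots\ge0$. There is a function $f(x)=O(|x|^{-1/2})$ on $\T=[-\frac12,\frac12]$ with $|\wh f(n)|\ge b_{|n|}$ for all $n$ if and only if $\sum_{n\le N}b_n^2=O(\log N)$.
\end{enumerate}
\end{corollary}
\begin{proof}
By Theorem \ref{point} and Lemma \ref{K}(i), it is enough to estimate $\K(t,G)$. In (i), take $G(n)=a_{|n|}$. Since $G^*$ is constant on $(0,1)$, we have $\K(t,G)\ge\min(1,t^{1/2})\norm G_2$. Thus the constant function $F=\norm G_2$ on $\T$ satisfies $F\prec G$. In (ii), $G$ is the indicator of the ball and $\K(t,G)\ge\min(1,t^{1/2})$. In (iii), $G=|x|^{-1/2}$ and $\K(t,G)^2\approx\log(1+t)$.
\end{proof}

\end{document}
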